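\documentclass[11pt]{article}
\usepackage{natbib,fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Rational Social Learning with Finite Memory:\\ Three Predecessors Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider agents who choose sequentially between two equiprobable states of Nature. Each has a
private signal of bounded strength, observes the actions of a random set of earlier agents, and
wants only her own choice to be correct. If everyone observes exactly her last $K$ predecessors,
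learning is known to fail for every $K$. We show that finite memory is nevertheless compatible with
learning. There is a single network, with independent neighborhoods, in which each agent observes at
most two of her three immediate predecessors, and on which the probability of error tends to zero at
a polynomial rate. This holds for every informative bounded signal distribution and in every
equilibrium. Both numbers are best possible: learning fails on every network in which agents observe
at most one action, and on every network confined to the last two predecessors.

On deterministic networks with finite memory, learning always fails. For symmetric binary signals we
show that the expected fraction of correct agents can still tend to one.
\end{abstract}

\section{Introduction}

This paper determines how far back rational agents must be able to look if a society is to learn
from weak private information. Agents act one at a time, each guessing an unknown state, $0$ or $1$.
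An agent sees her own signal and the actions of some earlier agents, called her
\emph{neighborhood}. The network has \emph{memory} $K$ if every neighborhood lies among the $K$
immediate predecessors. There is \emph{learning} if the probability that the $n$th agent errs tends
to zero. Signals are \emph{bounded} if their likelihood ratios are bounded away from zero and
infinity.

Bounded signals and finite memory together make learning difficult. An agent who sees an accurate
predecessor copies her, and so adds no information. An agent who sees nobody does use her signal,
but one signal cannot overturn an accurate consensus, and it is forgotten $K$ steps later. Many
signals must therefore be accumulated in a few actions. Moreover, this has to be done by agents who
would stop responding to their signals as soon as they saw the accumulated evidence.

\citet{DOT13} proved that learning fails in every equilibrium when each agent observes all of her
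last $K$ predecessors. In the more general model of \citet{ADLO11}, neighborhoods are drawn
independently from arbitrary distributions. Their positive result for bounded signals uses agents
who observe an ever-growing part of the history. These results leave open whether \emph{any} network
with finite memory supports learning from bounded signals. We answer this question and find the
least memory that does.

The idea is to keep two opinions alive, that of an accurate \emph{champion} and that of a
\emph{dissenter} who almost always agrees with her. Two advisers each copy one of these opinions at
random, and the next dissenter observes only the advisers. If they disagree, she cannot tell which
of them speaks for the champion, so her own signal casts the deciding vote. A dissent is therefore
more likely to survive when it is right. Those who test the dissent never see whom it contradicts,
and so the evidence against the champion can grow without making them herd.

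After reviewing the literature, we illustrate this mechanism in Section~\ref{sec:simple}. The model
is set out in Section~\ref{sec:model} and the network in Section~\ref{sec:network}. Our main
results, in Sections~\ref{sec:three}--\ref{sec:deterministic}, are as follows.

\begin{enumerate}
\item \textbf{Memory three is sufficient} (Theorem~\ref{thm:three}). On one fixed network, in which
    each agent observes at most two of her last three predecessors, the $n$th agent errs with
    probability $O(n^{-c})$. The network does not depend on the signal distribution, and the result
    holds in every equilibrium. This is our main result.
\item \textbf{Memory three is necessary} (Theorem~\ref{thm:two}). With bounded signals, no network
    with memory two supports learning in any equilibrium.
\item \textbf{What can be done without randomness?} (Theorem~\ref{thm:deterministic}).
    Deterministic networks with finite memory never support learning from bounded signals. For
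    symmetric binary signals, however, there is one on which the expected fraction of mistakes
    tends to zero.
\end{enumerate}
The proofs of the three theorems are independent of one another, apart from the elementary facts in
Section~\ref{sec:model}. Section~\ref{sec:conclusions} lists some questions that remain.

\section{Literature}

The sequential model is due to \citet{Banerjee92} and \citet{BHW92}, who showed that agents who
observe the whole history may herd on the wrong action. \citet{SS00} identified boundedness of the
signals as the reason. \citet{ADLO11} introduced independent random neighborhoods, and we use their
model and their definition of learning. They show that unbounded signals give learning under a mild
condition on the network. For bounded signals they give both negative results and a class of
networks that learn. In that class some agents act on their own signals, while others observe
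unboundedly many predecessors. A recent comment on their paper \citep{Comment26} shows that learning
from bounded signals requires someone to observe two agents neither of whom observes the other. Our
two advisers are such a pair.

Testing with finite memory goes back to \citet{Cover69}, who showed that a time-varying rule with
four states can drive the error probability to zero. \citet{DOT13} showed that suitably
\emph{designed} rules learn when each agent observes her last two predecessors. They also showed
that equilibrium behavior does not learn when each agent observes her last $K$ predecessors, for any
$K$. We borrow from these two papers the device of testing the current opinion in blocks of growing
length. Our agents are not given rules, and we choose only whom they observe. The proof of
Proposition~\ref{pro:isolated} adapts the argument of \citet{DOT13} that a wrong consensus is
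absorbing.

Agents who are made to act on their own signals appear as the guinea pigs of \citet{Sgroi02} and the
revealers of \citet{PRSS20}. In both papers their actions remain visible to all later agents.
\citet{BF04} showed that, in a continuum population, sampling two or more earlier actions can give
learning with bounded signals, because a split sample makes an agent consult her own signal. Our
dissenters use the same effect. A continuum retains evidence in the population shares of the two
actions, whereas we have to retain it in the last three actions. The principle that an agent does at
least as well as anyone she observes is also taken from \citet{BF04} and \citet{ADLO11}.

Finally, \citet{LCLG24} ask which undirected graphs admit a decision order under which the expected
fraction of correct agents tends to one, and single out graphs of constant degree as a difficult
case. Theorem~\ref{thm:deterministic} shows that even graphs of bounded bandwidth can have this
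property.

\section{A simple illustration}
\label{sec:simple}

This section gives the intuition for Theorem~\ref{thm:three} in a symmetric example. Nothing later
depends on it.

Suppose each signal equals the state with probability $p>1/2$. The champion errs with a small
probability $\alpha$ in either state. With a small probability $\varepsilon$ the dissenter is
isolated and plays her signal, and otherwise she copies the champion. Given that they disagree, the
odds that the dissenter is right are
\[
\frac{\alpha}{1-\alpha}\cdot\frac{p}{1-p}.
\]
These odds are small, so anyone who sees both agents follows the champion.

Now let each of two advisers independently observe, and copy, the champion with probability $\eta$
and the dissenter otherwise. A new dissenter observes the two advisers. If they agree, she copies
them. If they disagree, the two states are equally likely by symmetry, and she plays her signal. An
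existing dissent thus survives the round with probability
\[
(1-\eta)^2+2\eta(1-\eta)p \quad\text{if it is right,}\qquad
(1-\eta)^2+2\eta(1-\eta)(1-p) \quad\text{if it is wrong.}
\]
No new dissent is created. Each round therefore multiplies the odds in favor of the dissenter by the
same factor, which exceeds one. After $O(\log(1/\alpha))$ rounds a surviving dissent is more likely
right than wrong, and an agent who sees both opinions improves on the champion.

For a general signal distribution, a split between the advisers is not neutral. It may even be
informative enough that the new dissenter ignores her signal. We deal with this in
Section~\ref{sec:three} by an inequality that does not require us to follow her beliefs.

\section{Signals, neighborhoods and thresholds}
\label{sec:model}

\subsection{The model}

The state $\theta$ is uniform on $\{0,1\}$, and $P_i$ denotes probability conditional on $\theta=i$.
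Given $\theta$, agents $n=1,2,\dots$ receive independent signals with law $F_\theta$. The laws $F_0$
and $F_1$ are distinct and mutually absolutely continuous. Let $\Lambda_i=dF_i/dF_{1-i}$ be the
likelihood ratio in favor of state $i$, and let
\[
w_i=\operatorname{ess\,sup}\Lambda_{1-i},\qquad w=\max\{w_0,w_1\}.
\]
Thus $w_i$ is the strength of the strongest signal against $i$. We assume throughout that signals
are \emph{bounded}, that is, $w<\infty$. They may be asymmetric and may have atoms. We use two
measures of their quality, both in $(0,1)$:
\[
\tau=\sup_A\,\bigl(F_1(A)-F_0(A)\bigr),\qquad \sigma=1-\int\sqrt{\Lambda_1}\,dF_0 .
\]

A \emph{network} specifies, for each $n$, the law of a neighborhood
$B(n)\subseteq\{1,\dots,n-1\}$. These laws are common knowledge. The neighborhoods are independent
of each other, of the state and of the signals. Agent $n$ observes her signal, the set $B(n)$ and
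the actions of its members, and chooses an action $x_n\in\{0,1\}$. She does not observe the
neighborhoods of other agents. She is \emph{isolated} if $B(n)=\varnothing$.

In an \emph{equilibrium}, each agent minimizes $\err(x_n)=P(x_n\neq\theta)$, given the strategies of
her predecessors. Ties may be broken in any way, including by private randomization. We use the same
symbol for an agent and her action, and we ignore events of probability zero.

\begin{definition}
A network has \emph{memory} $K$ if $B(n)\subseteq\{n-K,\dots,n-1\}$ for all $n$. There is
\emph{learning} in an equilibrium if $\err(x_n)\to0$.
\end{definition}

\subsection{Four elementary facts}

\begin{lemma}\label{lem:facts}
The following hold in every equilibrium.
\begin{enumerate}
\item[(i)] Conditional on observing agent $k$, an agent errs with probability at most $\err(x_k)$.
\item[(ii)] Let $E$ be the event that the members of a given set $B$ take given actions. If
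    $P_i(E)>w_iP_{1-i}(E)$, then an agent with neighborhood $B$ who observes $E$ plays $i$.
\item[(iii)] Every action $x$ satisfies $P_i(x=i)\ge P_{1-i}(x=i)+\tau$ for $i=0,1$. In particular,
    \[
    P_i(x=i)\ge\tau,\qquad P_i(x=i)\ge(1+\tau)P_{1-i}(x=i).
    \]
    The same holds conditional on the agent being isolated, and an isolated agent takes each action
    with probability at least $\tau/w$ in each state.
\item[(iv)] Suppose an agent observes an event $E$ with $(P_0(E),P_1(E))$ a positive multiple of
    $(g_0,g_1)$, and then plays $k$ with probability $\pi_\theta(k)$ in state $\theta$. Then
    \[
    g_1\pi_1(0)+g_0\pi_0(1)\le(1-\sigma)\,\frac{g_0+g_1}{2}.
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because she could copy $x_k$, which is independent of her neighborhood. For (ii), her
posterior odds for $i$ are $\Lambda_iP_i(E)/P_{1-i}(E)$, and $\Lambda_i\ge1/w_i$.

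For (iii), the best rule that uses only the signal has error $(1-\tau)/2$. Every agent does at least
as well, whatever her neighborhood, and $P_i(x=i)-P_{1-i}(x=i)=1-2\err(x)$. For an isolated agent we
also have $P_{1-i}(x=i)\ge P_i(x=i)/w\ge\tau/w$.

In (iv) she minimizes the left-hand side, which therefore equals
\[
\int\min\{g_0,\,g_1\Lambda_1\}\,dF_0\le\sqrt{g_0g_1}\int\sqrt{\Lambda_1}\,dF_0
\le(1-\sigma)\,\frac{g_0+g_1}{2}. \qedhere
\]
\end{proof}

We also use the fact that any finite list of actions has mutually absolutely continuous laws under
$P_0$ and $P_1$. This is because the list is a function of finitely many signals and of randomness
that is independent of the state.

\section{The network}
\label{sec:network}

For an integer $m\ge2$, put
\[
\varepsilon=2^{-m},\qquad \eta=1/m,\qquad T=m^2 .
\]
An \emph{$m$-block} consists of $5T+5$ consecutive agents, who act in the order
\[
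y,\ u,\ d_0,\ u_0,\qquad (a_t,\ b_t,\ u_t',\ d_t,\ u_t)\ \text{ for } t=1,\dots,T,\qquad v'.
\]
The agent $v$ immediately before the block is its \emph{champion}. The neighborhoods are given in
Table~\ref{tab:block}. The agents $y$ and $u$ deal with a champion who is not accurate enough to be
copied. The remaining agents carry out the test of Section~\ref{sec:simple} on the opinion of $u$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}\toprule
Agent & Role & Neighborhood & Steps back\\ \midrule
$y$ & scout & $\varnothing$ with probability $\varepsilon$, otherwise $\{v\}$ & 1\\
$u$ & judge & $\{v,y\}$ & 2, 1\\
$d_0$ & dissenter & $\varnothing$ with probability $\varepsilon$, otherwise $\{u\}$ & 1\\
$u_0$ & relay & $\{u\}$ & 2\\ \midrule
$a_t$ & adviser & $\{u_{t-1}\}$ with probability $\eta$, otherwise $\{d_{t-1}\}$ & 1 or 2\\
$b_t$ & adviser & $\{u_{t-1}\}$ with probability $\eta$, otherwise $\{d_{t-1}\}$ & 2 or 3\\
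$u_t'$ & relay & $\{u_{t-1}\}$ & 3\\
$d_t$ & dissenter & $\{a_t,b_t\}$ & 3, 2\\
$u_t$ & relay & $\{u_t'\}$ & 2\\ \midrule
$v'$ & judge & $\{d_T,u_T\}$ & 2, 1\\ \bottomrule
\end{tabular}
\caption{Neighborhoods in an $m$-block. All random choices are independent.}\label{tab:block}
\end{table}

\begin{definition}
The network $\mathcal N$ consists of one isolated agent, followed by stages $m=2,3,\dots$, where
stage $m$ is a succession of $32^m$ $m$-blocks.
\end{definition}

The last agent of each block is the champion of the next. By Table~\ref{tab:block}, $\mathcal N$ has
memory three and its neighborhoods have at most two members.

Applying Lemma~\ref{lem:facts}(i) along the relays gives, in every block,
\begin{equation}\label{eq:monotone}
\err(v')\le\err(u_T)\le\dots\le\err(u_0)\le\err(u)\le\err(v).
\end{equation}
It also gives $\err(y)\le\err(v)+\varepsilon$ and $\err(d_0)\le\err(v)+\varepsilon$. Furthermore,
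$\err(a_t)$ and $\err(b_t)$ are at most $\max\{\err(u_{t-1}),\err(d_{t-1})\}$, and
$\err(d_t)\le\err(a_t)$. Hence, by induction,
\begin{equation}\label{eq:all}
\err(x)\le\err(v)+2^{-m}\quad\text{for every agent $x$ of an $m$-block with champion $v$.}
\end{equation}
It is therefore enough to show that the errors of the champions tend to zero.

\section{Memory three is sufficient}
\label{sec:three}

Define $\gamma\in(0,1)$ by $(1+\gamma)^3=1+\tau$. We call a champion $v$ \emph{firm} if
\[
P_i(v=i)>(1+\gamma)\,w_i\,P_{1-i}(v=i)\qquad\text{for } i=0,1.
\]
We show that a block improves on its champion whether or not she is firm, unless her error is
already very small.

\subsection{Champions who are not firm}

\begin{lemma}\label{lem:weak}
There is a constant $c_0\in(0,1]$, depending only on $(F_0,F_1)$, such that in any $m$-block whose
champion is not firm, $\err(u)\le\err(v)-c_0\,2^{-m}$.
\end{lemma}

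\begin{proof}
Choose $i$ with $P_i(v=i)\le(1+\gamma)w_iP_{1-i}(v=i)$, and let $D=\{v=i,\ y=1-i\}$.

We first check that the scout's disagreement is evidence against $i$. If she is isolated, then by
Lemma~\ref{lem:facts}(iii) she is at least $1+\tau$ times as likely to play $1-i$ in state $1-i$ as
in state $i$. If she observes $v=i$, she plays $1-i$ only on signals with
\[
\Lambda_{1-i}\ge P_i(v=i)/P_{1-i}(v=i)\ge1+\tau,
\]
so the same comparison holds. Consequently
\[
P_i(D)\le\frac{(1+\gamma)w_i}{1+\tau}\,P_{1-i}(D)=\frac{w_i}{(1+\gamma)^2}\,P_{1-i}(D).
\]
Also $P_{1-i}(v=i)\ge\tau/(2w)$, so the isolated case alone gives
$P_{1-i}(D)\ge\varepsilon\tau^2/(2w)$.

Let $S_i$ be the set of signals with $\Lambda_{1-i}\ge w_i/(1+\gamma)$. By the definition of $w_i$
we have $F_{1-i}(S_i)>0$, and $F_i(S_i)\le(1+\gamma)F_{1-i}(S_i)/w_i$. The judge $u$ could copy $v$
except when $D$ occurs and her signal lies in $S_i$. This rule lowers the error of $v$ by
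\[
\frac12\Bigl[P_{1-i}(D)F_{1-i}(S_i)-P_i(D)F_i(S_i)\Bigr]
\ge\frac{\gamma}{2(1+\gamma)}\cdot\frac{\varepsilon\tau^2}{2w}\cdot\min_{k}F_{1-k}(S_k).
\]
Her equilibrium rule does at least as well.
\end{proof}

\subsection{Firm champions}

Fix $m_0\ge2$ so large that $2(1+w)\,2^{-m_0}<\tau\gamma/2$.

\begin{lemma}\label{lem:copy}
In an $m$-block with $m\ge m_0$ and a firm champion, every agent whose neighborhood is nonempty and
unanimous copies it.
\end{lemma}

\begin{proof}
Let $N$ be the event that neither $y$ nor $d_0$ is isolated, so that $P_\theta(N)\ge1-2\varepsilon$
in both states. We prove the lemma by induction along the block, together with the statement that
every agent plays $v$ on $N$.

Consider an agent and a nonempty set $B$ that she may observe. Let $E$ be the event that all members
of $B$ play $i$. By induction, $E\cap N=\{v=i\}\cap N$, so
$|P_\theta(E)-P_\theta(v=i)|\le2\varepsilon$. Firmness and Lemma~\ref{lem:facts}(iii) give
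\[
P_i(v=i)-w_iP_{1-i}(v=i)\ge\frac{\gamma}{1+\gamma}\,P_i(v=i)\ge\frac{\tau\gamma}{2}.
\]
Hence $P_i(E)-w_iP_{1-i}(E)\ge\tau\gamma/2-2(1+w)\varepsilon>0$, and she plays $i$ by
Lemma~\ref{lem:facts}(ii). On $N$ her neighborhood is nonempty and all its members play $v$, so she
plays $v$ as well.
\end{proof}

In such a block all relays equal $u$, and each adviser copies the agent she observes. The next
proposition is the central step. It says that the last dissenter is more accurate than the opinion
she has been testing.

\begin{proposition}\label{pro:test}
Let $C_1=36w^2/\tau^3$. In an $m$-block with $m\ge m_0$ and a firm champion, if
$\err(u)\ge C_1e^{-\sigma m}$, then
\[
\err(d_T)\le\err(u)-16^{-m}.
\]
\end{proposition}

\begin{proof}
For $\theta,i\in\{0,1\}$ and $0\le t\le T$, define the rescaled probabilities of dissent
\[
f_{\theta i}(t)=(1-\eta)^{-t}\,P_\theta(u=i,\ d_t=1-i).
\]
Put
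\begin{gather*}
g_\theta(t)=f_{\theta0}(t)+f_{\theta1}(t),\qquad G(t)=g_0(t)+g_1(t),\\
H(t)=f_{00}(t)+f_{11}(t)-f_{01}(t)-f_{10}(t).
\end{gather*}
When $d_t\ne u$, exactly one of the two is wrong. Therefore
\begin{equation}\label{eq:H}
\err(d_t)-\err(u)=\tfrac12(1-\eta)^tH(t),
\end{equation}
and we must show that $H(T)$ is negative.

\medskip\noindent\emph{Step 1: one round.}
If $d_{t-1}=u$, then $a_t=b_t=d_t=u$ by Lemma~\ref{lem:copy}. Suppose instead that $u=i$ and
$d_{t-1}=1-i$. With probability $(1-\eta)^2$ both advisers play $1-i$, and so does $d_t$. With
probability $\eta^2$ all three play $i$. Each of the two splits, $(a_t,b_t)=(1,0)$ and $(0,1)$,
occurs with probability $\eta(1-\eta)$, whatever the values of $i$ and $\theta$. Thus in state
$\theta$ each split has total probability $\eta(1-\eta)^t g_\theta(t-1)$.

Let $\pi_\theta(k)$ be the probability that $d_t$ plays $k$ in state $\theta$, averaged over the two
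splits. Then
\begin{equation}\label{eq:recursion}
f_{\theta i}(t)=\bigl(1-\eta+2\eta\,\pi_\theta(1-i)\bigr)f_{\theta i}(t-1).
\end{equation}
Applying Lemma~\ref{lem:facts}(iv) to each split and averaging gives
\begin{equation}\label{eq:bayes}
L:=g_1(t-1)\,\pi_1(0)+g_0(t-1)\,\pi_0(1)\le\tfrac12(1-\sigma)\,G(t-1).
\end{equation}

\medskip\noindent\emph{Step 2: $H$ decreases.}
In this step, quantities without an argument are evaluated at $t-1$. By \eqref{eq:recursion},
\[
H(t)=(1-\eta)H+2\eta\bigl[f_{00}\pi_0(1)+f_{11}\pi_1(0)-f_{01}\pi_0(0)-f_{10}\pi_1(1)\bigr].
\]
Since $\pi_\theta(0)+\pi_\theta(1)=1$, the bracket equals $L-f_{01}-f_{10}$. Also
$H+2(f_{01}+f_{10})=G$. With \eqref{eq:bayes}, we obtain
\begin{equation}\label{eq:decrease}
H(t)=H+\eta\,(2L-G)\le H-\eta\sigma G.
\end{equation}

\medskip\noindent\emph{Step 3: $G$ stays away from zero.}
For each fixed $\theta$, \eqref{eq:recursion} multiplies the product $f_{\theta0}f_{\theta1}$ by
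\[
\bigl(1-\eta+2\eta\pi_\theta(1)\bigr)\bigl(1-\eta+2\eta\pi_\theta(0)\bigr)
=1-\eta^2\bigl(2\pi_\theta(1)-1\bigr)^2\ge1-\eta^2 .
\]
As $(1-\eta^2)^T\ge1/4$, the arithmetic--geometric mean inequality gives
\[
G(t)\ge2\sqrt{f_{\theta0}(t)f_{\theta1}(t)}\ge\sqrt{f_{\theta0}(0)f_{\theta1}(0)}
\qquad(0\le t\le T).
\]
The first dissenter differs from $u$ only when she is isolated. By Lemma~\ref{lem:facts}(iii),
\[
\varepsilon\,(\tau/w)\,P_\theta(u=i)\le f_{\theta i}(0)\le\varepsilon\,P_\theta(u=i).
\]
Let $\alpha=\err(u)$, and choose $\theta$ with $P_\theta(u\ne\theta)\ge\alpha$. Since
$P_\theta(u=\theta)\ge\tau$, we find
\begin{equation}\label{eq:floor}
G(t)\ge\Gamma:=\varepsilon\,\tau^{3/2}\sqrt{\alpha}\,/\,w\qquad(0\le t\le T).
\end{equation}
Note that $\Gamma\le\varepsilon$ and $H(0)\le G(0)\le2\varepsilon$.

\medskip\noindent\emph{Step 4: conclusion.}
We have $G\ge H$ and $G\ge\Gamma$, so $G\ge(H+\Gamma)/2$. Then \eqref{eq:decrease} yields
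\[
H(t)+\Gamma\le(1-\eta\sigma/2)\bigl(H(t-1)+\Gamma\bigr).
\]
Iterating, and using $\eta T=m$, we get $H(T)+\Gamma\le3\varepsilon e^{-\sigma m/2}$. The hypothesis
on $\alpha$ and \eqref{eq:floor} give $\Gamma\ge6\varepsilon e^{-\sigma m/2}$. Hence
$H(T)\le-3\varepsilon e^{-\sigma m/2}$.

Finally, $(1-\eta)^T\ge4^{-m}$ and $e^{-\sigma m/2}\ge2^{-m}$. So by \eqref{eq:H},
\[
\err(u)-\err(d_T)\ge\tfrac32\cdot4^{-m}\cdot2^{-m}\cdot2^{-m}\ge16^{-m}. \qedhere
\]
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:three}
For every bounded signal structure $(F_0,F_1)$ there is a constant $C$ such that, in every
equilibrium on the network $\mathcal N$,
\[
P(x_n\neq\theta)\le C\,n^{-\sigma/6}\qquad\text{for all } n.
\]
In particular, there is learning on a network in which each agent observes at most two of her three
immediate predecessors.
\end{theorem}

\begin{proof}
Consider an $m$-block with $m\ge m_0$ and $\err(v')>C_1e^{-\sigma m}$. We claim that
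\begin{equation}\label{eq:gain}
\err(v')\le\err(v)-c_0\,16^{-m}.
\end{equation}
If $v$ is not firm, this follows from Lemma~\ref{lem:weak} and \eqref{eq:monotone}. If $v$ is firm,
then $\err(u)>C_1e^{-\sigma m}$ by \eqref{eq:monotone}, so Proposition~\ref{pro:test} applies. As
$v'$ observes $d_T$, we have $\err(v')\le\err(d_T)\le\err(v)-16^{-m}$, which proves the claim.

Now let $m\ge m_0$ also satisfy $c_02^m\ge1$. Suppose the last agent of stage $m$ has error greater
than $C_1e^{-\sigma m}$. By \eqref{eq:monotone}, the same is true of the last agent of each of the
$32^m$ blocks of that stage. By \eqref{eq:gain}, the error of the champion then falls during the
stage by at least $c_02^m\ge1$, which is impossible.

Thus every champion in stage $m+1$ has error at most $C_1e^{-\sigma m}$. By \eqref{eq:all}, every
agent in that stage has error at most $C_1e^{-\sigma m}+2^{-m}\le(C_1+1)2^{-\sigma m}$. Her index
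satisfies
\[
n\le1+\sum_{k=2}^{m+1}32^k(5k^2+5)\le C_2\,64^m
\]
for an absolute constant $C_2$. Hence $2^{-\sigma m}\le(C_2/n)^{\sigma/6}$. The finitely many
earlier agents are covered by enlarging $C$.
\end{proof}

\begin{remark}
The proof uses only the optimality of each agent's choice, and never a particular way of breaking
ties. We let $\eta$ tend to zero so that one network serves all signal distributions. The
rate at which $H$ falls in Step~2 is of order $\eta\sigma$, while the loss in Step~3 is of order
$\eta^2$, so the former eventually dominates however weak the signals are.
\end{remark}

\section{Memory three is necessary}
\label{sec:two}

We now show that neither parameter of $\mathcal N$ can be lowered. The first statement is due to
\citet{ADLO11}, and we include its short proof for completeness.

\begin{proposition}\label{pro:one}
If $|B(n)|\le1$ for all $n$, then $\err(x_n)\ge1/(1+w^2)$ for all $n$ in every equilibrium.
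\end{proposition}

\begin{proof}
We show by induction that the likelihood ratio $P_1(x_n=k)/P_0(x_n=k)$ lies in $[w^{-2},w^2]$ for
$k=0,1$. Split the event $\{x_n=k\}$ according to the neighborhood and the observed action. If the
observation has likelihood ratio outside $[1/w,w]$, it determines the action, and the ratio is
unchanged. Otherwise the signal changes the ratio by a factor of at most $w$. So every piece has its
ratio in $[w^{-2},w^2]$, and hence so does their union. The bound on the error follows.
\end{proof}

The next lemma records what learning would imply under finite memory.

\begin{lemma}\label{lem:eventually}
If there is learning on a network with memory $K$, then for all large $n$, agent $n$ copies her
neighborhood whenever it is nonempty and unanimous.
\end{lemma}

\begin{proof}
The event that all members of a nonempty set $B\subseteq\{n-K,\dots,n-1\}$ play $i$ has probability
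tending to $1$ under $P_i$ and to $0$ under $P_{1-i}$, uniformly in $B$. Apply
Lemma~\ref{lem:facts}(ii).
\end{proof}

\begin{theorem}\label{thm:two}
With bounded signals, there is no learning in any equilibrium on any network with memory two.
\end{theorem}

\begin{proof}
Suppose there is learning. Let $M=w^2+1$, and for $p_0,p_1\ge0$ define
\[
\varphi(p_0,p_1)=\min\{Mp_0,\ Mp_1,\ p_0+p_1\}.
\]
This function is concave and homogeneous of degree one, and hence superadditive. It equals $Mp_0$
when $p_1\ge w^2p_0$, it equals $Mp_1$ when $p_0\ge w^2p_1$, and it equals $p_0+p_1$ in between. Let
$Z_n=(x_{n-1},x_n)$ and
\[
\Phi_n=\sum_{z\in\{0,1\}^2}\varphi\bigl(P_0(Z_n=z),\,P_1(Z_n=z)\bigr).
\]
By mutual absolute continuity, $\Phi_n>0$. Bounding $\varphi$ by $Mp_0$ when $x_n=1$ and by $Mp_1$
when $x_n=0$ gives
\begin{equation}\label{eq:Phi}
\Phi_n\le M\bigl(P_0(x_n=1)+P_1(x_n=0)\bigr)=2M\err(x_n).
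\end{equation}
So $\Phi_n\to0$. We obtain a contradiction by showing that $\Phi_{n+1}\ge\Phi_n$ for all large $n$.

Let $\Phi^B_{n+1}$ be defined like $\Phi_{n+1}$, but conditional on $B(n+1)=B$. This conditioning
does not affect the law of $(\theta,Z_n)$. By concavity, it suffices to prove
$\Phi^B_{n+1}\ge\Phi_n$ for each $B$ of positive probability.

First let $B=\varnothing$. For large $n$, the event $\{x_n=i\}$ has likelihood ratio at least $w^3$
in favor of $i$. The action of an isolated agent changes this ratio by a factor of at most $w$. So
for each $k$, the event $\{Z_{n+1}=(i,k)\}$ contributes $M$ times its probability in state $1-i$.
Summing over $i$ and $k$ gives $\Phi^\varnothing_{n+1}=2M\err(x_n)$, which is at least $\Phi_n$ by
\eqref{eq:Phi}.

Now let $B\ne\varnothing$, with all probabilities conditional on $B(n+1)=B$. Since $Z_{n+1}$ is a
function of $(Z_n,x_{n+1})$, superadditivity gives
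\[
\Phi^B_{n+1}\ge\sum_{z}\sum_{k\in\{0,1\}}
\varphi\bigl(P_0(Z_n=z,\,x_{n+1}=k),\ P_1(Z_n=z,\,x_{n+1}=k)\bigr).
\]
We claim that the inner sum equals the term of $\Phi_n$ indexed by $z$. This is clear if $z$
determines $x_{n+1}$. That is the case when $|B|=1$, by Lemma~\ref{lem:eventually}. It is also the
case when $|B|=2$ and the likelihood ratio of $z$ lies outside $[1/w,w]$. In the remaining case the
ratio of $z$ lies in $[1/w,w]$, so each of the two pieces either is null or has its ratio in
$[w^{-2},w^2]$. On that range $\varphi(p_0,p_1)=p_0+p_1$, which is additive. This proves the claim
and the theorem.
\end{proof}

Combining Theorems~\ref{thm:three} and \ref{thm:two} with Proposition~\ref{pro:one} gives the exact
thresholds.

\begin{corollary}
Fix any bounded signal structure and integers $K,k\ge1$. There is a network with memory $K$ and
neighborhoods of size at most $k$ that supports learning in some equilibrium if and only if $K\ge3$
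and $k\ge2$. In that case $\mathcal N$ is such a network, and it supports learning in every
equilibrium.
\end{corollary}

\section{Deterministic networks}
\label{sec:deterministic}

The network $\mathcal N$ occasionally isolates an agent. This cannot be avoided.

\begin{proposition}\label{pro:isolated}
Let $\zeta_n=P(B(n)=\varnothing)$. If there is learning from bounded signals on a network with
finite memory, then $\zeta_n\to0$ and $\sum_n\zeta_n=\infty$. In particular, the network is not
deterministic.
\end{proposition}

\begin{proof}
An isolated agent errs with probability $(1-\tau)/2>0$, so $\zeta_n\to0$. Let $K$ be the memory.
Choose $N$ so large that Lemma~\ref{lem:eventually} applies to all $n\ge N$, that $\zeta_n<1$ for
all $n\ge N$, and that the event $E=\{x_{N-K}=\dots=x_{N-1}=1\}$ has $P_1(E)>0$. Then $P_0(E)>0$ as
well.

If $\sum_n\zeta_n<\infty$, then with positive probability, independently of $E$ and $\theta$, no
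agent $n\ge N$ is isolated. If this happens and $E$ occurs, all these agents play $1$. So
$P_0(x_n=1)$ is bounded away from zero, which contradicts learning. For a deterministic network
$\zeta_n\in\{0,1\}$, so the two conclusions cannot both hold.
\end{proof}

Deterministic networks can still do well on average. We show this for \emph{symmetric binary
signals}, which equal the state with a fixed probability $p\in(1/2,1)$. Here the dissent is tested
by agents who share a hidden source, and a long disagreement reveals that this source is wrong.

\begin{theorem}\label{thm:deterministic}
For symmetric binary signals of any accuracy $p\in(1/2,1)$, there is a deterministic network with
finite memory $K=K(p)$ on which, in every equilibrium,
\[
\frac1n\sum_{k=1}^nP(x_k\ne\theta)\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:deterministic}.
\end{proof}

Forgetting the directions of the observations among the first $n$ agents gives an undirected graph
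of bandwidth at most $K$. Hence there are graphs of bounded bandwidth that support asymptotic truth
learning, under a suitable decision order, in the sense of \citet{LCLG24}.

\section{Concluding remarks}
\label{sec:conclusions}

When agents have bounded signals and can see only recent actions, whether they learn depends on which
of those actions they see. Showing each agent all of the last $K$ actions never gives learning.
Showing her a suitably chosen random part of the last three does, and no shorter memory will do.
Evidence can accumulate in the relation between two opinions, provided that the agents who add to it
do not know which opinion is the established one.

Our network is designed, and its blocks grow longer over time. We do not know whether learning is
possible with a periodic pattern of neighborhoods, in which only the probability of isolation varies
with time. We have made no attempt to optimize the exponent in Theorem~\ref{thm:three}, and the best
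rate attainable with memory three remains to be found. We also do not know whether the memory in
Theorem~\ref{thm:deterministic} can be made independent of $p$.

\appendix
\section{Proof of Theorem~\ref{thm:deterministic}}
\label{app:deterministic}

Here $w_0=w_1=w=p/(1-p)$. A \emph{panel} consists of $2r$ isolated agents followed by a \emph{chair}
who observes them. The chair plays the majority of $2r+1$ independent signals, so she errs with the
same probability $q>0$ in both states. Fix $r$ so large that $q\le1/(16w)$.

\subsection*{Trials}

A \emph{trial of length $T$} begins with a panel, whose chair's action $\kappa$ we call the
\emph{key}. It continues with rounds $t=0,1,\dots,T$, each consisting of the following $8r+10$
agents in order.
\begin{enumerate}
\item A \emph{champion relay}, who observes the previous champion relay. In round $0$ she observes
    the agent immediately before the trial.
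\item A \emph{key relay}, who observes the previous key relay. In round $0$ she observes the chair
    of the opening panel.
\item Four new panels.
\item Two \emph{witnesses} $c_t$ and $c_t'$. Each observes the current key relay and two of the four
    new chairs, the two pairs of chairs being disjoint.
\item Two \emph{deputies}: $a_t$, who observes $\{a_{t-1},b_{t-1},c_t\}$, and $b_t$, who observes
    $\{a_{t-1},b_{t-1},c_t'\}$. In round $0$ each deputy observes only her witness.
\end{enumerate}
The trial ends with a \emph{judge}, who observes the last champion relay, the last key relay, $a_T$
and $b_T$. No agent looks back more than $K=16r+20$ steps.

\subsection*{Behavior within a trial}

Since $(1-q)/q>w$, every key relay copies $\kappa$. For the same reason, each witness plays the
majority of the three conditionally independent actions that she observes. Condition on $\theta$ and
on whether the key is right. The witnesses are then independent, and each errs with probability
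\[
\delta_R=q^2\ \text{ if the key is right,}\qquad
\delta_W=2q-q^2\ \text{ if the key is wrong.}
\]
Write $\delta$ for the relevant value, so that $0<\delta\le1/(8w)$.

We claim that every deputy plays the majority of the actions she observes. In round $0$ this holds
because $(1-\delta)/\delta>w$. Assume it holds up to round $t-1$. Then the deputies agree in all
rounds after the first one in which the two witnesses agree, and their common action never changes.
So, under our conditioning:
\begin{itemize}
\item each of the two splits of $(a_{t-1},b_{t-1})$ has probability
    $\frac12\bigl(2\delta(1-\delta)\bigr)^t$;
\item both deputies are right with probability at least $(1-\delta)^2$;
\item both are wrong with probability at most $\delta^2/\bigl(1-2\delta(1-\delta)\bigr)\le2\delta^2$.
\end{itemize}
The new witness is independent of this pair. Consider a pattern of the three observed actions with
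majority $i$. If the old deputies are split, its likelihood ratio in favor of $i$ is
$(1-\delta)/\delta$. If they agree, the ratio is at least
\[
\frac{(1-\delta)^2\,\delta}{2\delta^2\,(1-\delta)}=\frac{1-\delta}{2\delta}.
\]
Both ratios exceed $w$, for both values of $\delta$. The key is right with the same probability in
both states, so the unconditional ratio also exceeds $w$. The claim follows from
Lemma~\ref{lem:facts}(ii).

Now let $A_i=\{\kappa=i,\ a_T\ne b_T\}$. By the claim,
\[
P_{1-i}(A_i)=q\,\bigl(2\delta_W(1-\delta_W)\bigr)^{T+1},\qquad
P_i(A_i)=(1-q)\bigl(2\delta_R(1-\delta_R)\bigr)^{T+1}.
\]
Since $\delta_R<\delta_W<1/2$, the ratio $P_{1-i}(A_i)/P_i(A_i)$ tends to infinity with $T$.

\subsection*{The network}

Start with one isolated agent. Then run trials of lengths $1;\ 1,2;\ 1,2,3;\ \dots$, so that every
length occurs infinitely often. If the $\ell$th trial has $L_\ell$ agents, insert immediately before
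it $\ell L_\ell$ \emph{followers}, each of whom observes only her predecessor.

The followers, champion relays and judges form a chain in which each agent observes the one before.
By Lemma~\ref{lem:facts}(i), the errors along this chain decrease to a limit $\alpha$. Suppose
$\alpha>0$, and fix $T$ with $\alpha P_{1-i}(A_i)>P_i(A_i)$. This condition does not depend on $i$.

In any trial of length $T$, let $v$ be the last champion relay, and choose $i$ with
$P_{1-i}(v=i)\ge\alpha$. Given $\theta$, the action $v$ is independent of $A_i$. The judge could copy
$v$ except on $\{v=i\}\cap A_i$. This lowers the error by at least
\[
\tfrac12\bigl(\alpha P_{1-i}(A_i)-P_i(A_i)\bigr)>0,
\]
an amount that is the same in every trial of length $T$. There are infinitely many such trials,
which is impossible. Hence $\alpha=0$, and the errors of the followers tend to zero.

Finally, once the $\ell$th trial has begun and until the next one begins, the fraction of agents so
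far who are not followers is at most
\[
\frac{1+\sum_{k\le\ell}L_k}{\sum_{k\le\ell}kL_k}.
\]
This tends to zero as $\ell\to\infty$, and the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem[Acemoglu et~al.(2011)]{ADLO11}
Acemoglu, D., Dahleh, M.~A., Lobel, I. and Ozdaglar, A. (2011).
Bayesian learning in social networks.
\emph{Review of Economic Studies} 78, 1201--1236.

\bibitem[Banerjee(1992)]{Banerjee92}
Banerjee, A.~V. (1992).
A simple model of herd behavior.
\emph{Quarterly Journal of Economics} 107, 797--817.

\bibitem[Banerjee and Fudenberg(2004)]{BF04}
Banerjee, A. and Fudenberg, D. (2004).
Word-of-mouth learning.
\emph{Games and Economic Behavior} 46, 1--22.

\bibitem[Bikhchandani et~al.(1992)]{BHW92}
Bikhchandani, S., Hirshleifer, D. and Welch, I. (1992).
A theory of fads, fashion, custom, and cultural change as informational cascades.
\emph{Journal of Political Economy} 100, 992--1026.

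\bibitem[Comment(2026)]{Comment26}
Comment on ``Bayesian Learning in Social Networks'': Social learning with bounded beliefs (2026).
arXiv:2612.33492.

\bibitem[Cover(1969)]{Cover69}
Cover, T.~M. (1969).
Hypothesis testing with finite statistics.
\emph{Annals of Mathematical Statistics} 40, 828--835.

\bibitem[Drakopoulos et~al.(2013)]{DOT13}
Drakopoulos, K., Ozdaglar, A. and Tsitsiklis, J.~N. (2013).
On learning with finite memory.
\emph{IEEE Transactions on Information Theory} 59, 6859--6872.

\bibitem[Lu et~al.(2024)]{LCLG24}
Lu, K., Chong, J., Lu, M. and Gao, J. (2024).
Enabling asymptotic truth learning in a social network.
arXiv:2410.04317.

\bibitem[Peres et~al.(2020)]{PRSS20}
Peres, Y., R\'acz, M.~Z., Sly, A. and Stuhl, I. (2020).
How fragile are information cascades?
\emph{Annals of Applied Probability} 30, 2796--2814.

\bibitem[Sgroi(2002)]{Sgroi02}
Sgroi, D. (2002).
Optimizing information in the herd: Guinea pigs, profits, and welfare.
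\emph{Games and Economic Behavior} 39, 137--166.

\bibitem[Smith and S{\o}rensen(2000)]{SS00}
Smith, L. and S{\o}rensen, P. (2000).
Pathological outcomes of observational learning.
\emph{Econometrica} 68, 371--398.

\end{thebibliography}

\end{document}
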